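\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\newcommand{\MK}{\mathrm{MK}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZI}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Lsc}{\Lambda^{\mathrm{sc}}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\ts}{\textsection}

\title{Invariant measures on the space of triangle buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

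\begin{document}

\begin{abstract}
We construct a diffuse invariant probability measure on the space of triangle buildings of a given order, which answers a question of Barr\'e and Pichot. The resulting equivalence relation has property T and is not generated by a free action of any countable group. We also obtain diffuse invariant measures on CAT(0) Moebius--Kantor complexes.
\end{abstract}

\maketitle

\section{Introduction}

This paper uses a random growth process to study nonpositively curved 2-complexes with prescribed links, and especially triangle buildings (Euclidean buildings of type $\tilde A_2$). Its purpose is to put an \emph{invariant probability measure} on the space of all such complexes.

A triangle building can be grown from a vertex, one sphere at a time, and many choices are available at each step. This is Ronan's free construction \cite{ronan}; see \cite{bb} for other polygonal complexes. Barr\'e and Pichot organized the resulting continuum of buildings into a compact dynamical system, in which the motion consists in changing the base point. They showed that a Baire generic building has no symmetry \cite{E1}, and that quasi-periodic buildings exist \cite{E2}. They asked whether the system carries a diffuse invariant measure \cite[Question 7.2]{survey}, in the hope of finding Kazhdan equivalence relations that owe nothing to groups.

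The closest earlier result is in \cite{surgery}, where surgery produces a diffuse invariant measure on the space of Moebius--Kantor complexes. That measure lives on infinite chains of cobordisms, which are not simply connected. Its equivalence relation comes from the infinite dihedral group, and is therefore amenable. The question for buildings is recorded as open in \cite{surgery} and again in \cite[\ts 6]{parity}, and we know of no later progress on it.

Our main observation is that if the choices in the free construction are made independently and uniformly, then the law of the outcome does not remember where the growth started. In dimension 1 the model for this is the unimodular Galton--Watson tree \cite{al}. There is also an analogy with the Markovian planar triangulations of \cite{curien}, in which the probability of seeing a finite piece is given by a formula that does not involve the root.

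Four notions are used along the way: a) \emph{patterns}, defined in \ts\ref{S - patterns}, record the choices made in a free construction; b) the \emph{weight} of a pattern, defined in \ts\ref{S - weight}, controls the probability that it occurs; c) the shift along \emph{straight lines}, studied in \ts\ref{S - lines}, is mixing, and this gives ergodicity; d) a random building can be grown from a \emph{wall tree} instead of a vertex (\ts\ref{S - wall}), which brings it within reach of Popa's cocycle superrigidity theorem \cite{popa}. Measured spaces of embedded wall trees were introduced, for a single building with a lattice, by Bader, Caprace and L\'ecureux \cite{bcl}; see also \cite{lw}.

Some questions are left open. We do not know a) whether the random buildings constructed here are Benjamini--Schramm limits of finite complexes, or b) how to describe all the ergodic invariant measures on the space of buildings of a given order.

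\section{Plan of the paper and main results}\label{S - results}

We use the language of \cite[\ts 4]{surgery}. A \emph{type} $A$ prescribes a set of links and a set of shapes. We write $\Lambda_A$ for the space of isomorphism classes of pointed connected complexes $(X,o)$ of type $A$, where $o$ is a vertex. Two points of $\Lambda_A$ are close if large balls around the base points are isomorphic, and they are equivalent under the relation $R_A$ if the unpointed complexes are isomorphic. The simply connected complexes form an invariant subset $\Lsc_A$.

The shape is always an equilateral triangle in this paper. The links of the type $\tilde A_{2,q}$ are the incidence graphs of the projective planes of order $q$, where $q\geq 2$ is any integer for which such a plane exists. In this case $\Lsc_A$ is the space of pointed triangle buildings of order $q$. The type $A_\MK$ has the Moebius--Kantor graph as its only link, and $A_\MK+\tilde A_{2,2}$ allows both this graph and the incidence graph of the Fano plane.

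Our first goal is the following result. The measure is constructed in \ts\ref{S - heights}--\ts\ref{S - weight}, and its properties are established in \ts\ref{S - lines}--\ts\ref{S - measures}.

\begin{theorem*}[See Theorem \ref{T - main}]
Let $A$ be one of the types $\tilde A_{2,q}$, $A_\MK$ or $A_\MK+\tilde A_{2,2}$. There is an $R_A$-invariant probability measure $\mu$ on $\Lsc_A$ which is diffuse, ergodic, and of full support. Almost every complex has trivial automorphism group, and $R_A$ is not amenable with respect to $\mu$.
\end{theorem*}

For $\tilde A_{2,q}$ this answers \cite[Question 7.2]{survey}. For $A_\MK$ it strengthens the existence theorem of \cite[\ts 14]{surgery}, since the complexes are now CAT(0) and the relation is nonamenable. The frequencies of the links can also be prescribed. For instance, any single finite projective plane can serve as the link at every vertex, and Fano and Moebius--Kantor links can be mixed in any proportion.

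The second goal is to show that, for buildings, $\mu$ has the properties that motivated the question.

\begin{theorem*}[See Theorems \ref{T - main} and \ref{T - no group}]
If $A=\tilde A_{2,q}$, then $(R_A,\mu)$ has Kazhdan's property T. It is not orbit equivalent, even stably, to an essentially free action of a countable group.
\end{theorem*}

In particular $\mu$ does not come from a structure group in the sense of \cite{surgery}. Relations that are not generated by free actions were first found by Furman \cite{furman}, and Popa obtained others from cocycle superrigidity \cite{popa1}. Those examples are built from group actions. No group enters the definition of $\mu$.

\tableofcontents

\section{Types and heights}\label{S - heights}

\begin{definition}
A type is \emph{regular} if its only shape is the equilateral triangle, and its links form a finite nonempty set $\cL$ of pairwise nonisomorphic finite connected graphs, of girth at least 6, which are $k$-regular for one and the same $k\geq 3$.
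\end{definition}

\begin{example}
The type $\tilde A_{2,q}$ is regular with $k=q+1$. The types $A_\MK$ and $A_\MK+\tilde A_{2,2}$ are regular with $k=3$.
\end{example}

We fix a regular type $A$, and write $|L|$ for the number of vertices of a graph or complex $L$. The simply connected complexes of type $A$ are CAT(0) and simplicial.

In the rest of this section, $X$ is any simply connected simplicial 2-complex whose links have girth at least 6. Unless the CAT(0) metric is mentioned, distances and geodesics are taken in the 1-skeleton. A set of vertices is \emph{convex} if it contains all the geodesics between its points. The ball $B(v,r)$ is regarded as a full subcomplex. The ball and the sphere of radius $r$ around the base point $o$ are denoted $B_r$ and $S_r$.

The complex $X$ is systolic, so that its 1-skeleton is a bridged graph. We use three standard consequences (see \cite{chepoi} and \cite[\ts 7]{js}):
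\begin{itemize}
\item three pairwise adjacent vertices span a triangle, and no four vertices are pairwise adjacent;
\item balls are convex;
\item two adjacent vertices of $S_r$ have a common neighbour in $S_{r-1}$.
\end{itemize}

\begin{definition}
Let $h\colon X^0\to\IN$ vary by at most 1 along edges. A \emph{parent} of $v$ is a neighbour $u$ with $h(u)=h(v)-1$. An edge is \emph{horizontal} if $h$ takes the same positive value at its two ends. We call $h$ a \emph{height} if
\begin{enumerate}[a)]
\item every vertex with $h>0$ has either one parent or two adjacent parents;
\item the two ends of a horizontal edge have a common parent.
\end{enumerate}
\end{definition}

By the three facts above, $d(o,\cdot)$ is a height. It is the one we use when no other is specified.

\begin{lemma}\label{L - position}
Suppose $h(v)>0$. Let $w$ be a neighbour of $v$, and let $j$ be the distance in $\Lk(v)$ from $w$ to the set of parents of $v$. Then $j=1$ if and only if $vw$ is horizontal. If $j\geq 2$ then $v$ is a parent of $w$, and $w$ has a second parent if and only if $j=2$.
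\end{lemma}

\begin{proof}
If $j=1$, then $w$ is adjacent to a parent of $v$ without being one, so $h(w)=h(v)$. The converse is b). Hence $j\geq 2$ means that $h(w)=h(v)+1$. In that case, by a), a second parent of $w$ is the same thing as a horizontal neighbour of $v$ that is adjacent to $w$.
\end{proof}

\begin{lemma}\label{L - descent}
If $h(u)<h(v)$, then some geodesic from $v$ to $u$ starts with a step to a parent of $v$. Consequently, if a convex set $K$ meets $\{h\leq n\}$, then every $v\in K$ with $h(v)\geq n$ is at distance $h(v)-n$ from $K\cap\{h\leq n\}$ inside $K$.
\end{lemma}

\begin{proof}
Choose a geodesic $v=v_0,v_1,\ldots,u$ that minimizes the sum of the heights, and let $v_i$ be its last vertex of maximal height. Then $v_i\neq u$, and $v_{i+1}$ is a parent of $v_i$. Suppose that $i>0$. The vertex $v_{i-1}$ is not a parent of $v_i$, since it is at distance 2 from $v_{i+1}$. So $v_{i-1}v_i$ is horizontal. A common parent of $v_{i-1}$ and $v_i$ is at distance at most 1 from $v_{i+1}$, and substituting it for $v_i$ contradicts the choice of the path. Thus $i=0$. The second assertion follows by iteration.
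\end{proof}

\section{Patterns}\label{S - patterns}

This section describes the free construction in a form which allows the choices to be counted.

\begin{definition}
A \emph{pattern} is a connected simplicial complex $P$ of dimension at most 2, together with
\begin{enumerate}[a)]
\item for every vertex $v$, a graph $L_v\in\cL$ and an injective graph morphism $\lambda_v\colon \Lk_P(v)\to L_v$;
\item for every oriented edge $uv$, a bijection $\beta_{uv}$ from the $k$ neighbours of $\lambda_u(v)$ in $L_u$ to the $k$ neighbours of $\lambda_v(u)$ in $L_v$.
\end{enumerate}
We require that $\beta_{vu}=\beta_{uv}^{-1}$, and that $\beta_{uv}(\lambda_u(w))=\lambda_v(w)$ for every triangle $uvw$.
\end{definition}

We call $\lambda_v(w)$ the \emph{label} of $w$ at $v$. A connected subcomplex of a pattern is again a pattern. An \emph{occurrence} of a pattern in another is an injective simplicial map that preserves all the data $L$, $\lambda$, $\beta$. Since labels are preserved, an occurrence is determined by the image of one vertex.

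\begin{definition}
A \emph{marked complex} is a simply connected pattern in which every $\lambda_v$ is an isomorphism.
\end{definition}

In a marked complex the labels determine the maps $\beta_{uv}$. Every simply connected complex of type $A$ can be marked, by choosing the isomorphisms $\lambda_v$ arbitrarily.

\begin{definition}
A pattern is \emph{locally convex} if, for every $v$, the image of $\lambda_v$ is an induced subgraph of $L_v$, and no vertex outside this image has two neighbours in it.
\end{definition}

\begin{example}\label{E - diameter}
The condition holds at $v$ whenever $\Lk_P(v)$ is connected of diameter at most 3. Indeed, a failure would create a cycle of length at most 5 in $L_v$.
\end{example}

Let $P$ be a locally convex pattern. We define a complex $P^+\supset P$ by completing all the links of $P$.

Consider the pairs $(v,\ell)$, where $v$ is a vertex of $P$ and $\ell$ is a vertex of $L_v$ outside the image of $\lambda_v$. There is at most one $u$ such that $\ell$ is adjacent to $\lambda_v(u)$. If there is one, then $\beta_{vu}(\ell)$ lies outside the image of $\lambda_u$. For if $\beta_{vu}(\ell)=\lambda_u(t)$, then $uvt$ is a triangle because this image is induced, and so $\ell=\lambda_v(t)$. We then identify $(v,\ell)$ with $(u,\beta_{vu}(\ell))$.

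The resulting classes $[v,\ell]$ have one or two elements. They are the \emph{new vertices} of $P^+$, and we call $v$ a parent of $[v,\ell]$. For every $v$, name the vertices of $L_v$ by vertices of $P^+$, using $\lambda_v^{-1}$ on the image of $\lambda_v$ and $\ell\mapsto[v,\ell]$ elsewhere. Then $P^+$ is the union over $v$ of the cones on $L_v$ with apex $v$.

The triangles that have been added are of two kinds. A triangle $\{v,u,[v,\ell]\}$ with $u\in P$ belongs to the cones at both $u$ and $v$, by the identification above. A triangle $\{v,[v,\ell],[v,\ell']\}$ has only the vertex $v$ in $P$. Thus every $\lambda_v$ extends to an isomorphism $\Lk_{P^+}(v)\to L_v$, compatibly with the maps $\beta$ of $P$.

\begin{definition}
An \emph{extension} of $P$ is a pattern on the complex $P^+$ that has these isomorphisms at the vertices of $P$.
\end{definition}

\begin{lemma}\label{L - growth}
Let $P$ be locally convex.
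\begin{enumerate}
\item An edge between two new vertices lies in exactly one triangle of $P^+$.
\item The link of a new vertex is a tree. It consists of the vertex or edge spanned by the parents, with leaves attached so that each parent has degree $k$.
\item The complex $P^+$ collapses onto $P$.
\item Every extension of $P$ is locally convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell,\ell'$ be adjacent in $L_v$ and outside the image of $\lambda_v$. If $[v,\ell]$ and $[v,\ell']$ had a second common parent $u$, then $\ell,\ell',\lambda_v(u)$ would form a 3-cycle in $L_v$. This proves (1). It also shows that the two parents of a new vertex have no common neighbour in its link. Every edge of this link contains a parent, and a parent has degree $k$, so (2) follows.

For (3), collapse each edge between new vertices across its triangle. Every new vertex then lies in a single maximal simplex, which can be collapsed in turn. Finally, (4) follows from (2) and Example \ref{E - diameter}.
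\end{proof}

By the lemma, an extension is specified by the following choices, which are subject to no other constraint.
\begin{enumerate}[(i)]
\item For each new vertex $w$, one chooses $L_w\in\cL$ and an injective morphism $\lambda_w\colon\Lk_{P^+}(w)\to L_w$. Given $L_w$, there are $|L_w|\,k!$ possibilities if $w$ has one parent, and $|L_w|\,k!\,(k-1)!$ if it has two.
\item For each edge between two new vertices, one chooses the bijection $\beta$. One of its values is imposed, so there are $(k-1)!$ possibilities.
\end{enumerate}
If $v$ is a parent of $w$, then all $k$ triangles on $vw$ lie in $P^+$. Hence $\beta_{vw}$ is determined by (i). More precisely, the pair $(\lambda_w(v),\beta_{vw})$ carries the same information as the restriction of $\lambda_w$ to $v$ and its $k$ neighbours in $\Lk_{P^+}(w)$.

\begin{definition}
Let $P_0$ be a simply connected, locally convex pattern. A \emph{completion} of $P_0$ is the union of a sequence $P_0\subset P_1\subset\cdots$ in which every $P_{n+1}$ is an extension of $P_n$.
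\end{definition}

By Lemma \ref{L - growth}, a completion is a marked complex, the $P_n$ are full subcomplexes of it, and $h(v)=\min\{n: v\in P_n\}$ is a height. If $P_0=\{o\}$ then $P_n=B_n$. Conversely:

\begin{lemma}\label{L - balls}
In a pointed marked complex, $B_n$ is locally convex and $B_{n+1}$ is an extension of $B_n$.
\end{lemma}

\begin{proof}
The ball is locally convex because it is full and no vertex has three parents. Two parents of a vertex $w\in S_{n+1}$ span a triangle with $w$, so $S_{n+1}$ is identified with the set of new vertices of $B_n^+$. Every edge in $S_{n+1}$ lies in a triangle with a common parent, and so belongs to $B_n^+$. There is no triangle inside $S_{n+1}$: by Lemma \ref{L - position}, it would create a cycle of length at most 4 in the link of each of its vertices.
\end{proof}

\section{The weight lemma}\label{S - weight}

Fix a probability vector $p$ on $\cL$ with positive entries, and put
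\[
N=\sum_{L\in\cL}p(L)|L|,\qquad \alpha=\frac1{N\,k!},\qquad \gamma=\frac1{(k-1)!}.
\]

\begin{definition}
The \emph{weight} of a finite pattern $P$ with $V$ vertices and $E$ edges is
\[
\wt(P)=\alpha^{V-1}\,\gamma^{E-V+1}\prod_{v\in P^0}p(L_v).
\]
\end{definition}

The weight makes no reference to a base point. This will be the source of invariance.

The \emph{random extension} of a locally convex pattern is defined as follows. The choices (i) are independent, and each value of $(L_w,\lambda_w)$ has probability $p(L_w)\alpha$ if $w$ has one parent and $p(L_w)\alpha\gamma$ if it has two. These numbers add up to 1. Given the choices (i), the choices (ii) are independent and uniform, so each value has probability $\gamma$. Iterating defines the \emph{random completion}.

\begin{lemma}\label{L - exact}
Let $P$ be finite and locally convex, and let $Z$ be a set of new vertices. In the random extension, the pattern on the full subcomplex spanned by $P$ and $Z$ takes each of its possible values $P'$ with probability $\wt(P')/\wt(P)$.
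\end{lemma}

\begin{proof}
The pattern $P'$ records exactly the choices (i) at the vertices of $Z$ and the choices (ii) on the edges between them. Each $w\in Z$, together with one edge to a parent, contributes $p(L_w)\alpha$. Every other edge outside $P$ contributes $\gamma$.
\end{proof}

\begin{definition}
Let $\hat\mu$ be the law of the random completion of a single vertex $o$, whose graph $L_o$ has law $p$. It is a probability measure on the compact space of isomorphism classes of pointed marked complexes. Let $\mu$ be its image in $\Lsc_A$.
\end{definition}

Pointed patterns have no automorphisms, so different choices lead to nonisomorphic pointed patterns. By Lemmas \ref{L - balls} and \ref{L - exact},
\begin{equation}\label{Eq - ball}
\hat\mu(B_r\simeq Q)=\wt(Q)
\end{equation}
whenever $Q$ is the ball of radius $r$ in some pointed marked complex.

Consider now the triples $(X,o,o')$, where $X$ is a marked complex and $oo'$ is an oriented edge. On the space of their isomorphism classes, define the probability measure
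\[
M=\frac1N\int\sum_{o'\sim o}\delta_{(X,o,o')}\,d\hat\mu(X,o).
\]

\begin{proposition}\label{P - flip}
The measure $M$ is invariant under the flip $(X,o,o')\mapsto(X,o',o)$.
\end{proposition}

\begin{proof}
Let $Z_r$ be the pattern on the full subcomplex spanned by $B(o,r)\cup B(o',r)$. The isomorphism class of $(Z_r,o,o')$ defines a finite partition of the space of triples. These partitions increase with $r$ and generate the Borel sets.

Consider the cell given by $(Q,x,x')$, and let $Q_0$ be the ball of radius $r$ around $x$ in $Q$. For $(X,o,o')$ to lie in this cell, we first need $B_r\simeq Q_0$, which has probability $\wt(Q_0)$. The vertex $o'$ must be the unique neighbour of $o$ with label $\lambda_x(x')$. This determines the complex $B_{r+1}=B_r^+$ and, inside it, the vertex set of $Z_r$. By Lemma \ref{L - exact}, the pattern on $Z_r$ is then the required one with conditional probability $\wt(Q)/\wt(Q_0)$.

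The cell therefore has measure $\wt(Q)/N$. Its image under the flip is the cell given by $(Q,x',x)$, which has the same measure.
\end{proof}

In the terminology of \cite{al}, this says that $\hat\mu$ is unimodular. To pass to $R_A$-invariance we must also control the automorphisms of the unmarked complexes. This step, and the later ones, rely on the following estimate.

\begin{lemma}[Weight lemma]\label{L - weight}
Let $X$ be the random completion of a simply connected, locally convex pattern $P_0$, finite or not, and let $h$ be its height. Let $Q$ be a finite pattern and $Y\subset Q$ a nonempty connected full subcomplex. Fix an occurrence of $Y$ in $P_0$. The probability that it extends to an occurrence $\iota\colon Q\to X$ such that
\[
h(\iota v)=d_Q(v,Y)\quad\text{for all }v\in Q^0
\]
is at most $\wt(Q)/\wt(Y)$.
\end{lemma}

\begin{proof}
Let $Q_i$ be the full subcomplex on $\{d_Q(\cdot,Y)\leq i\}$, and let $O_i$ be the event that the required occurrence exists on $Q_i$. This event depends only on $P_i$. It is enough to show that, given $P_i$ in $O_i$, the event $O_{i+1}$ has probability at most $\wt(Q_{i+1})/\wt(Q_i)$.

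For each vertex $w$ of $Q_{i+1}\setminus Q_i$, choose a neighbour $v\in Q_i$. Then $\iota w$ has to be the neighbour of $\iota v$ in $P_i^+$ with label $\lambda_v(w)$, so it is known before the next random choices are made. We may assume that this defines an injective simplicial map $Q_{i+1}\to P_i^+$ which sends each such $w$ to a new vertex, since otherwise the probability is 0.

The graph at $\iota w$, the label of $\iota v$ at $\iota w$ and the bijection on the edge between them take the values prescribed by $Q$ with probability $p(L_w)\alpha$. This holds whether $\iota w$ has one parent or two: in the second case, these values leave $(k-1)!$ equally likely possibilities for $\lambda_{\iota w}$. Those possibilities give distinct bijections on the edge to the second parent. So if $w$ has a second neighbour in $Q_i$, we gain a further factor at most $\gamma$. It cannot have a third.

The choices at the distinct vertices $\iota w$ are independent. Given them, every edge of $Q$ between two vertices of $Q_{i+1}\setminus Q_i$ receives its prescribed bijection independently, with probability at most $\gamma$. The product of all these factors is $\wt(Q_{i+1})/\wt(Q_i)$.
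\end{proof}

\section{Straight lines}\label{S - lines}

In a graph $L\in\cL$, every nonbacktracking path of length 3 is geodesic. The matrix that counts these paths is symmetric with constant row sums. By Birkhoff's theorem, there is a permutation $\pi_L$ of the vertices of $L$ that moves every vertex to distance 3. We fix one for each $L$.

\begin{definition}
A \emph{straight line} in a marked complex is a path $(x_j)_{j\in\ZI}$ such that, at every $x_j$, the permutation $\pi_{L_{x_j}}$ takes the label of $x_{j-1}$ to the label of $x_{j+1}$.
\end{definition}

A straight line makes angles at least $\pi$, so it is a CAT(0) geodesic. A triple $(X,o,o')$ determines a unique straight line with $x_0=o$ and $x_{-1}=o'$. Put
\[
\tau(X,x_0,x_{-1})=(X,x_1,x_0).
\]
The map $\tau$ permutes the neighbours of $o$ and then applies the flip. It is therefore invertible and preserves $M$.

\begin{proposition}\label{P - mixing}
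The transformation $\tau$ is mixing.
\end{proposition}

\begin{proof}
Call \emph{cylinder of radius $s$} the set of triples with a given pattern $Q$ on $B_s$ and a given label for $o'$ at $o$. By \eqref{Eq - ball}, its measure is $\wt(Q)/N$. Let $C'$ be such a cylinder, let $C$ be a cylinder of radius $n$, and let $m\geq n+s+1$.

By Lemma \ref{L - position} and induction, for $j\geq 1$ the vertex $x_j$ lies in $S_j$ and has $x_{j-1}$ as its only parent. So the geodesic from $x_m$ to $o$ is unique, and
\[
B(x_m,s)\cap B_{m-s}=\{x_{m-s}\}.
\]

Follow the straight line backwards for $s$ steps from the centre of $Q$, starting with the label given by $C'$. This leads to a vertex $z\in Q$, and gives the label $\ell\in L_z$ of the next step backwards. Both $z$ and $\ell$ depend only on $C'$. A triple in $\tau^{-m}C'$ satisfies two conditions:
\begin{enumerate}[a)]
\item the graph at $x_{m-s}$ is $L_z$, and the label of $x_{m-s-1}$ in it is $\ell$;
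\item $z\mapsto x_{m-s}$ extends to an occurrence of $Q$ with image $B(x_m,s)$.
\end{enumerate}

The pattern $B_{m-s-1}$ and the label of $o'$ determine whether the triple is in $C$. They also determine $x_{m-s}$ as a new vertex with one parent. Given them, a) has probability $k!\,p(L_z)\alpha=p(L_z)/N$.

Now condition on $B_{m-s}$, and regard $X$ as its random completion. By Lemma \ref{L - descent}, the occurrence in b) satisfies the height condition of the weight lemma with $Y=\{z\}$. So, when a) holds, b) has conditional probability at most $\wt(Q)/p(L_z)$. Altogether,
\[
M(C\cap\tau^{-m}C')\leq M(C)\,\wt(Q)/N=M(C)M(C').
\]
Both sides add up to $M(C)$ as $C'$ runs over the cylinders of radius $s$, so equality holds. Finite unions of cylinders are dense in the measure algebra, and the result follows.
\end{proof}

\section{Automorphisms}\label{S - automorphisms}

To show that the random complex has no symmetry, we need the choices in the construction to outnumber the changes of marking. Put
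\[
\kappa=\max_{L\in\cL}\frac{|\Aut L|}{|L|\,k!}.
\]

\begin{definition}
A regular type $A$ is \emph{flexible} if $\kappa<((k-1)!)^{k/2}$, or if $A\subset A_\MK+\tilde A_{2,2}$.
\end{definition}

\begin{lemma}\label{L - planes flexible}
Every regular type contained in $\tilde A_{2,q}$ is flexible.
\end{lemma}

\begin{proof}
We may assume $q\geq 3$. The ratio $|\Aut L|/(|L|\,k!)$ is at most the number of automorphisms that fix a given vertex and all its neighbours. These are the collineations with a given centre. A nontrivial one has an axis, and it is determined by the axis and the image of one point off the centre and the axis. There are thus at most $q-1$ of them for each of the $q+1$ axes through the centre, and at most $q-2$ for each of the $q^2$ other axes. Hence
\[
\kappa\leq 1+(q+1)(q-1)+q^2(q-2)=q^2(q-1)<(q!)^2\leq (q!)^{(q+1)/2}.\qedhere
\]
\end{proof}

The aim of this section is to prove:

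\begin{proposition}\label{P - rigid}
If $A$ is flexible, then $\mu$-almost every complex has trivial automorphism group.
\end{proposition}

We start with a counting estimate.

\begin{lemma}\label{L - count}
If $A$ is flexible, there are constants $C,\varepsilon>0$ such that, in every pointed marked complex and for every $s$,
\[
\wt(B_s)\prod_{v\in B_s^0}|\Aut L_v|\leq C\exp(-\varepsilon 3^s).
\]
\end{lemma}

\begin{proof}
For $r\geq 1$, let $a_r$ and $b_r$ count the vertices of $S_r$ with one parent and with two parents. By Lemma \ref{L - growth}, the sphere $S_r$ has $e_r=\frac k2a_r+(k-1)b_r$ edges, and $b_{r+1}=(k-1)e_r\geq 3|S_r|$. So $B_s$ has $V\geq 3^s$ vertices. If $E$ is its number of edges, then
\[
F:=E-V+1=\sum_{r=1}^s(b_r+e_r)=\sum_{r=1}^s\Big(\frac k2a_r+kb_r\Big).
\]
Since $p(L)|L|\leq N$, we have $p(L)\,\alpha\,|\Aut L|\leq\kappa$. The quantity to be bounded is therefore at most $\alpha^{-1}\kappa^V\gamma^F$. As $F\geq\frac k2(V-1)$, this settles the case $\kappa<((k-1)!)^{k/2}$.

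Suppose now that $A\subset A_\MK+\tilde A_{2,2}$. The two possible links have 14 and 16 vertices, with 336 and 96 automorphisms respectively. Thus $\kappa\leq 4$ and $\gamma=\frac12$. In the link of a vertex of $S_r$, the 2-neighbourhood of the parents has 10 vertices if there is one parent, and 14 if there are two. By Lemma \ref{L - position},
\[
a_{r+1}\leq 6a_r+2b_r,\qquad b_{r+1}=3a_r+4b_r.
\]
This gives $a_r\leq 2b_r$ for $r\geq 2$, and then $5a_r\leq 7b_r$ for $r\geq 3$. The last inequality is equivalent to $\frac32a_r+3b_r\geq\frac{17}8(a_r+b_r)$. So $F\geq\frac{17}8V-O(1)$, and $\kappa^V\gamma^F=O(2^{-V/8})$.
\end{proof}

Below, $\Aut X$ always denotes the automorphism group of the unmarked complex.

\begin{lemma}\label{L - finite orbits}
If $A$ is flexible, then almost surely the orbits of $\Aut X$ are finite.
\end{lemma}

\begin{proof}
Let $n\geq 2$, $s=\lfloor n/2\rfloor$ and $m=n-s$. We condition on the pattern $B_m$, which contains $B_s$, and bound the probability that some $g\in\Aut X$ sends $o$ into $S_n$.

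Such a $g$ defines an occurrence $g\colon Q\to X$ with image $B(go,s)$, where $Q$ is obtained from the pattern $B_s$ by applying an automorphism of $L_v$ to the data at each vertex $v$. There are at most $\prod_{v\in B_s^0}|\Aut L_v|$ such patterns $Q$, and they all have weight $\wt(B_s)$.

The set $K=B(go,s)\cap B_m$ is nonempty, convex, and contained in $S_m$. We claim that a vertex $y\in K$ has at most two neighbours in $K$. Each of these neighbours is adjacent to a parent of $y$. If two of them were adjacent to the same parent $c$, they would be nonadjacent, and the geodesic between them through $c$ would leave $K$. This proves the claim. So $K$ is a path or a cycle. It is convex of diameter at most $2s$, and thus has at most $4s+1$ vertices.

Put $Y=g^{-1}K\subset Q$. Degrees are bounded, so there is a constant $C_1$, depending only on $A$ and $p$, such that the pair $(Y,g|_Y)$ takes at most $C_1^n$ values and $\wt(Y)\geq C_1^{-n}$. By Lemma \ref{L - descent}, the occurrence $g$ satisfies the height condition of the weight lemma with $P_0=B_m$. Summing over $Q$, $Y$ and $g|_Y$, and using Lemma \ref{L - count}, we find that the probability is at most
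\[
C_1^{2n}\,C\exp(-\varepsilon 3^{\lfloor n/2\rfloor}).
\]
This is summable in $n$. By the Borel--Cantelli lemma, the orbit of $o$ is almost surely finite. Since $X$ is locally finite, so are the other orbits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P - rigid}]
In this proof we use the CAT(0) metric, for which the displacement function of an isometry is convex \cite[II.6.2]{bh}. Let $D(X,v)$ be the largest displacement of the vertex $v$ under $\Aut X$. By Lemma \ref{L - finite orbits}, it is almost surely finite.

The sequence $j\mapsto D(X,x_j)$ is convex along every straight line. By Poincar\'e recurrence for $\tau$, it is almost surely bounded along a subsequence tending to $+\infty$ and along one tending to $-\infty$. It is therefore constant. Since $\tau$ is ergodic, $D(X,o)$ is almost surely equal to a constant $D_0$. By Proposition \ref{P - flip}, a property that holds almost surely at $o$ holds almost surely at all its neighbours, and by induction at all vertices. Thus almost surely $D(X,\cdot)=D_0$, and every $g\in\Aut X$ has bounded displacement on $X$.

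Such a $g$ has finite orbits, so it fixes a point of $X$ \cite[II.2.8]{bh}. The complex has no free faces, so every point lies on a geodesic ray issuing from this fixed point \cite[II.5.10]{bh}. Along the ray, the displacement of $g$ is convex, bounded, and initially zero. Hence it vanishes, and $g$ is the identity.
\end{proof}

\section{Invariant measures}\label{S - measures}

\begin{theorem}\label{T - main}
Let $A$ be a flexible type, for example $\tilde A_{2,q}$, $A_\MK$ or $A_\MK+\tilde A_{2,2}$, and let $p$ be a positive probability vector on its links. Then:
\begin{enumerate}
\item $\mu$ is $R_A$-invariant, diffuse and ergodic, and its support is all of $\Lsc_A$;
\item almost every complex has trivial automorphism group, and the link at the base point has law $p$;
\item the second $L^2$-Betti number of $(R_A,\mu)$ is at least 1, so the relation is neither amenable nor treeable;
\item if $A\subset\tilde A_{2,q}$, then $(R_A,\mu)$ has property T.
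\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (2) is Proposition \ref{P - rigid}, together with the definition of $\mu$.

On the conull invariant set where $\Aut X$ is trivial, the map $v\mapsto(X,v)$ identifies $X^0$ with an $R_A$-class. Adjacency then defines a Borel graph that generates $R_A$. By Proposition \ref{P - flip}, the left and right counting measures agree on the edges of this graph, which means that $\mu$ is invariant. The classes are infinite, so $\mu$ has no atom. An $R_A$-invariant set pulls back to a $\tau$-invariant set of triples, so $\mu$ is ergodic by Proposition \ref{P - mixing}. Every complex can be marked and all weights are positive, so $\mu$ has full support by \eqref{Eq - ball}. This proves (1).

The complexes are contractible and the classes are infinite. By the Euler--Poincar\'e formula of Gaboriau \cite{gaboriau}, the $L^2$-Betti numbers of $R_A$ therefore satisfy
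\[
b_2^{(2)}-b_1^{(2)}=1-\frac N2+\frac{Nk}6\geq 1.
\]
Here $N/2$ and $Nk/6$ are the mean numbers of edges and of triangles per vertex. Treeable relations, and in particular amenable ones, have $b_2^{(2)}=0$ by \cite{gaboriau}. This proves (3).

For (4) we use Pichot's version of \.Zuk's criterion \cite{spectral}. It says that a probability measure preserving (pmp) relation has property T if its classes are the vertex sets of a Borel family of connected, uniformly locally finite simplicial 2-complexes, whose links are connected and have normalized spectral gap at least a constant $\lambda>\frac12$. The incidence graph of a projective plane of order $q$ has spectral gap $1-\sqrt q/(q+1)>\frac12$.
\end{proof}

\begin{remark}
Distinct vectors $p$ give distinct ergodic measures, which are therefore mutually singular. There is thus a continuum of ergodic invariant measures of full support on $\Lsc_A$ for $A=A_\MK+\tilde A_{2,2}$. The same holds for $\tilde A_{2,q}$ whenever this type has at least two links, for instance when $q=9$.
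\end{remark}

\section{Wall trees}\label{S - wall}

From now on $A\subset\tilde A_{2,q}$, so that $k=q+1$. We show that $\hat\mu$ can also be obtained by completing an infinite pattern whose underlying complex has many symmetries.

Let $T$ be the $k$-regular tree, with base vertex $t_0$, and write $|t|=d(t_0,t)$.

\begin{definition}
The \emph{wall tree} $W$ is the following triangulation of $T\times\IR$. The vertices are the pairs $(t,j)\in T^0\times\ZI$ with $j\equiv|t|$ mod 2. A \emph{vertical} edge joins $(t,j)$ to $(t,j+2)$. A \emph{slanted} edge joins $(t,j)$ to $(t',j+1)$ for each $t'$ adjacent to $t$. Every 3-cycle bounds a triangle, and the base point is $o=(t_0,0)$.
\end{definition}

Every link of $W$ is isomorphic to the graph $\Theta$ that consists of two \emph{poles}, the vertical neighbours, joined by $k$ disjoint paths of length 3, the \emph{meridians}. This graph has girth 6 and diameter 3. In particular \ts\ref{S - heights} applies to $W$. We write $W_r$ for the ball of radius $r$ around $o$ in $W$, and note that
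\[
d\big(o,(t,j)\big)=\max\Big(|t|,\frac{|t|+|j|}2\Big).
\]

Let $L\in\cL$. Every vertex of $L$ is at distance 3 from $q^2$ vertices, and is joined to each of them by exactly $k$ geodesics, which have disjoint interiors. An injective morphism $\Theta\to L$ is given by such a pair of vertices and a bijection from the meridians to these geodesics. The number of such morphisms is $n_0=2(q^2+q+1)\,q^2\,k!$ for every $L$. They are all isometric, since $L$ has girth 6.

We make $W$ into a random pattern. The graphs $L_v$ are independent with law $p$. Given them, the $\lambda_v$ are independent and uniform. Given these, the bijections $\beta$ are independent and uniform among those allowed; there is one for a vertical edge, and there are $(k-2)!$ for a slanted edge. This pattern is locally convex by Example \ref{E - diameter}.

\begin{proposition}\label{P - wall}
The random completion of the random pattern $W$, pointed at $o$, has law $\hat\mu$.
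\end{proposition}

The proof rests on counting the ways in which $W$ can be placed in a building. For counts of this kind, compare \cite{bcl,lw}.

\begin{definition}
An \emph{$r$-chart} in a pointed building $(X,o)$ is a pointed simplicial map $f\colon W_{r+1}\to X$ which is injective on the star of every vertex of $W_r$.
\end{definition}

\begin{lemma}\label{L - charts}
An $r$-chart is injective and preserves the distance to $o$. The number $n_r$ of $r$-charts depends only on $r$ and $q$.
\end{lemma}

\begin{proof}
We show by induction that $f$ is injective, preserves the distance to $o$, and maps the parents of each vertex onto the parents of its image. This is clear on $W_1$. Assume that it holds on $W_r$, and let $v$ be at distance $r\geq 1$ from $o$. The map $f$ is isometric on $\Lk_W(v)$. By Lemma \ref{L - position}, a vertex $w$ with parent $v$ is sent to a vertex with parent $f(v)$, and $w$ and $f(w)$ have the same number of parents. So the parents of $w$ are mapped onto those of $f(w)$. If $f(w)=f(w')$, then $w$ and $w'$ have a common parent. They lie in its star, and so $w=w'$.

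The number of 0-charts is $n_0$. For $r\geq 1$, we count the extensions of an $(r-1)$-chart $f$ to an $r$-chart. At each vertex $v$ of the sphere of radius $r$ in $W$, one must extend the given map on $\Lk_{W_r}(v)$ to an injective morphism $\Lk_W(v)\to\Lk_X(f(v))$. The only constraint is that the choices at the two ends of an edge of this sphere agree on the triangles that contain the edge.

The sphere consists of two \emph{sheets} and some \emph{columns}. The sheets are the sets $\{(t,\pm(2r-|t|)):|t|\leq r\}$ with their slanted edges, and each is a copy of a ball of $T$. For each of the $kq^{r-1}$ vertices $t$ with $|t|=r$, the column $\{(t,j):|j|\leq r\}$ is a vertical path that joins a leaf of one sheet to a leaf of the other. The part of the link on which the map is already given is:
\begin{enumerate}[a)]
\item at the centre $(t_0,\pm2r)$ of a sheet, one pole and its $k$ neighbours;
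\item at a vertex of a sheet with $0<|t|<r$, one pole, its $k$ neighbours, and the next vertex $y$ on one meridian;
\item at a leaf of a sheet, one pole and the first two edges of one meridian, ending at a vertex $y$;
\item at an inner vertex of a column, one whole meridian.
\end{enumerate}
In b) and c), the vertex $y$ is the neighbour of $v$ in the sheet in the direction of the centre.

In case a) there are $q^2$ choices for the image of the missing pole. In cases b) and c), this image can be any of the $q$ neighbours of $f(y)$ in $\Lk_X(f(v))$ that continue the given path. The missing pole is the apex of the only triangle on $vy$ outside $W_r$, so exactly one of these $q$ possibilities agrees with the choice made at $y$. The sheets are trees, and hence the choices at the two centres determine all the poles consistently. In cases a) and b), the poles determine the whole morphism.

At each vertex of a column, the two poles and one meridian have now been placed, and there are $q!$ ways to place the other meridians. Agreement along a vertical edge matches the possibilities at its two ends bijectively. So each column contributes a factor $q!$, and
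\[
n_r=n_{r-1}\,q^4\,(q!)^{kq^{r-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P - wall}]
Call \emph{$r$-datum} a choice of $L_v$ and of an injective morphism $\lambda_v\colon\Lk_W(v)\to L_v$ for each $v\in W_r$, together with a choice of $\beta$ on each edge of $W_r$ that is compatible with all the triangles of $W$ on that edge. An $r$-datum $D$ restricts to a pattern on $W_r$, whose weight we denote $\wt(D)$.

The random pattern $W$ induces $D$ with a probability proportional to $\prod_{v\in W_r^0} p(L_v)$. This probability is therefore $c_r\wt(D)$, where
\[
c_r^{-1}=\sum_D\wt(D).
\]

An $r$-chart $f$ in a marked building pulls the marking back to an $r$-datum $D(f)$, and $D(f)$ determines $f$. By Lemma \ref{L - charts} and the weight lemma with $Y=\{o\}$, a chart with a given datum $D$ exists with $\hat\mu$-probability at most $\wt(D)$. Summing over $D$ gives
\begin{equation}\label{Eq - charts}
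n_r\leq c_r^{-1}.
\end{equation}

Let $X$ be the random completion of $W$, with height $h$ and law $\hat\nu$. The inclusion of $W$ restricts to a chart of every radius, so $B_r\cap W=W_r$ by Lemma \ref{L - charts}. By Lemma \ref{L - descent}, the height of a vertex of $B_r$ is its distance to $W_r$ inside $B_r$.

Let $Q$ be the ball of radius $r$ in a pointed marked building $X_0$. An isomorphism of pointed patterns $B_r\simeq Q$ extends to the complexes $B_{r+1}\simeq Q^+\subset X_0$. It turns the inclusion of $W_{r+1}$ in $X$ into one of the $n_r$ charts $f$ of $X_0$. For a given $f$, this requires two things:
\begin{enumerate}[a)]
\item the random pattern $W$ induces the datum $D(f)$;
\item the subcomplex $Y=f(W_r)$ is full in $Q$, and $f^{-1}\colon Y\to W$ extends to an occurrence of $Q$ in $X$ that satisfies the height condition of the weight lemma.
\end{enumerate}
Condition a) has probability $c_r\wt(D(f))$. Given a pattern on $W$ that satisfies a), condition b) has probability at most $\wt(Q)/\wt(D(f))$. By \eqref{Eq - charts} and \eqref{Eq - ball},
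\[
\hat\nu(B_r\simeq Q)\leq n_r\,c_r\wt(Q)\leq\hat\mu(B_r\simeq Q).
\]
Both sides add up to 1 as $Q$ varies, so they are equal.
\end{proof}

Let $\Aut^+T$ be the group of automorphisms of $T$ that preserve each class of its bipartition. The group $\Aut^+T\times\ZI$ acts on $W$ by $(g,n)(t,j)=(gt,j+2n)$. It therefore acts on $\Omega=[0,1]^{W^0}$, and preserves the product $m$ of the Lebesgue measures.

\begin{lemma}\label{L - Bernoulli}
There is a Borel map $\Phi\colon\omega\mapsto(X_\omega,o)$, from an invariant conull subset of $\Omega$ to $\Lsc_A$, such that $X_\omega$ contains $W$, $\Phi_*m=\mu$, and
\[
\Phi(g\omega)=(X_\omega,g^{-1}o)\qquad\text{for all }g\in\Aut^+T\times\ZI.
\]
\end{lemma}

\begin{proof}
We make the random choices of Proposition \ref{P - wall} by a rule that treats all vertices alike. By a fixed procedure, split the variable $\omega_v$ at each vertex into countably many independent uniform variables. Call the first one the \emph{rank} of $v$, and the others its \emph{reserve}. When a new vertex $[v,\ell]$ is created, with $v$ its parent of least rank, it receives the variable in the reserve of $v$ that is set aside for $\ell$, and splits it in the same way. Almost surely all the ranks are distinct, and they order the vertices.

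Each choice is attached to a vertex or to an edge. Its finitely many options can be ordered lexicographically, using the ranks and fixed orderings of $\cL$ and of the vertices of its graphs. The choice at a vertex is made, with the required probabilities, from another variable in its reserve. The choice at an edge is made from the reserve of its end of least rank, with a variable set aside for the label of the other end.

No variable is used twice, so $\Phi_*m=\mu$ by Proposition \ref{P - wall}. The rule does not refer to the coordinates on $W$, so $g\colon W\to W$ extends to an isomorphism $X_\omega\to X_{g\omega}$.
\end{proof}

\section{Absence of a structure group}\label{S - no group}

In \cite[\ts 14]{surgery}, a countable group $G$ is called a \emph{structure group} for $A$ if it has an essentially free pmp action on a standard space $(Z,\zeta)$, with an essentially $n$-to-1 Borel map $\rho\colon Z\to\Lambda_A$, such that two points lie in the same orbit exactly when their images are $R_A$-equivalent. The invariant measure in that paper has the form $\rho_*\zeta$. Ours does not.

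\begin{theorem}\label{T - no group}
Let $A\subset\tilde A_{2,q}$. Then $(R_A,\mu)$ is not stably orbit equivalent to an essentially free action of a countable group. Moreover, $\mu$ is singular with respect to $\rho_*\zeta$ for every structure group.
\end{theorem}

A \emph{cocycle} on an equivalence relation is a Borel map $c$ to a group such that $c(x,y)c(y,z)=c(x,z)$. Its \emph{kernel} is the subrelation $\{c=e\}$. The orbit relation of a free action has a tautological cocycle, whose kernel is trivial. We rule out such cocycles by means of the following case of Popa's theorem.

\begin{theorem*}[{Popa \cite[Corollary 1.2]{popa}}]
Let a countable group $\Gamma$ act on a countable set $I$. Let $H,H'$ be commuting subgroups of $\Gamma$, such that $H$ is nonamenable and acts on $I$ with amenable stabilizers, while $H'$ is normal and has only infinite orbits in $I$. Then every measurable cocycle $\tilde c$ of $\Gamma\acts[0,1]^I$ with values in a countable group $G$ has the form
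\[
\tilde c(g,\omega)=\varphi(g\omega)\,\chi(g)\,\varphi(\omega)^{-1}
\]
almost everywhere, for a homomorphism $\chi\colon\Gamma\to G$ and a measurable map $\varphi$ to $G$.
\end{theorem*}

\begin{lemma}\label{L - kernel}
Let $c$ be a cocycle with values in a countable group $G$, defined on the restriction of $R_A$ to an invariant conull set. Then the kernel of $c$ has infinite classes on a set of positive measure.
\end{lemma}

\begin{proof}
Let $H<\Aut^+T$ be a nonabelian free group that acts freely on $T$, for example the fundamental group of the complete bipartite graph $K_{k,k}$. Let $\theta\in\Aut^+T$ be an odometer, which fixes $t_0$ and acts as a single cycle on every sphere around $t_0$. Every nontrivial power of $\theta$ fixes only finitely many vertices. Put $\Gamma_0=\langle H,\theta\rangle$ and $\Gamma=\Gamma_0\times\ZI$.

By Lemma \ref{L - Bernoulli}, the formula
\[
\tilde c(g,\omega)=c(\Phi(g\omega),\Phi(\omega))
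\]
defines a cocycle of $\Gamma\acts\Omega$. Popa's theorem applies with $I=W^0$ and $H'=\ZI$, and provides $\chi$ and $\varphi$.

Since $\theta$ fixes $o$, we have $\Phi(\theta\omega)=\Phi(\omega)$, and so $\varphi(\theta\omega)=\varphi(\omega)\chi(\theta)^{-1}$. The law of $\varphi$ is thus a probability measure on $G$ that is invariant under right translation by $\chi(\theta)$. Hence $\chi(\theta)$ has finite order, and the normal subgroup $K=\Gamma_0\cap\ker\chi$ of $\Gamma_0$ contains a nontrivial power of $\theta$.

The orbit $Kt_0$ is infinite. Otherwise the set of vertices of $T$ fixed by $K$ would be nonempty, finite, and invariant under $H$, which is impossible. So we can choose $g_1,g_2,\ldots\in K$ such that the vertices $g_i^{-1}o$ are distinct.

Let $\Omega_0$ be a set of positive measure on which $\varphi$ is constant. All the sets $g_i^{-1}\Omega_0$ have measure $m(\Omega_0)$. The set of $\omega$ such that $g_i\omega\in \Omega_0$ for infinitely many $i$ therefore has measure at least $m(\Omega_0)$. For almost every such $\omega$, the element
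\[
c(\Phi(g_i\omega),\Phi(\omega))=\varphi(g_i\omega)\varphi(\omega)^{-1}
\]
is the same for infinitely many $i$. The corresponding points $\Phi(g_i\omega)=(X_\omega,g_i^{-1}o)$ lie in a single class of the kernel. They are distinct, because $\Aut X_\omega$ is almost surely trivial.

It follows that the union of the infinite classes of the kernel has an $R_A$-saturation of positive measure. Since $\mu$ is invariant, this union has positive measure too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T - no group}]
Suppose that, for some Borel set $U$ with $\mu(U)>0$, the restriction of $R_A$ to $U$ has a cocycle $c_0$ into a countable group with trivial kernel. By ergodicity and the Lusin--Novikov theorem, there is a Borel map $\psi$ from an invariant conull set to $U$ such that $\psi(x)$ is equivalent to $x$. Invariance gives $\int_U|\psi^{-1}(u)|\,d\mu(u)=1$, so almost every point lies in a finite fibre of $\psi$. These fibres are the classes of the kernel of the cocycle $c(x,y)=c_0(\psi x,\psi y)$. This contradicts Lemma \ref{L - kernel}.

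A stable orbit equivalence with an essentially free action would provide such a pair $(U,c_0)$, so the first assertion is proved.

For the second, let $Z'\subset Z$ be an invariant conull Borel set on which the structure group acts freely. The fibres of $\rho$ are countable, so $U=\rho(Z')$ is Borel and there is a Borel section $U\to Z'$ of $\rho$. This section pulls the tautological cocycle back to a cocycle with trivial kernel on the restriction of $R_A$ to $U$. Hence $\mu(U)=0$, whereas $\rho_*\zeta(U)=1$.
\end{proof}

\begin{remark}
Theorem \ref{T - no group} concerns the measure $\mu$ only. It does not exclude that other invariant measures on the space of triangle buildings come from structure groups. Nor does it exclude that proper subrelations are generated by free actions, which is the subject of \cite[Question 7.3]{survey}. Indeed, like every pmp relation with infinite classes, $(R_A,\mu)$ contains the orbit relation of a free action of $\ZI$.
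\end{remark}

\begin{thebibliography}{99}

\bibitem{al} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{bcl} U. Bader, P.-E. Caprace and J. L\'ecureux, \emph{On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow}, J. Amer. Math. Soc. 32 (2019), 491--562.

\bibitem{bb} W. Ballmann and M. Brin, \emph{Polygonal complexes and combinatorial group theory}, Geom. Dedicata 50 (1994), 165--191.

\bibitem{E1} S. Barr\'e and M. Pichot, \emph{Sur les immeubles triangulaires et leurs automorphismes}, Geom. Dedicata 130 (2007), 71--91.

\bibitem{E2} S. Barr\'e and M. Pichot, \emph{Existence d'immeubles triangulaires quasi-p\'eriodiques}, Math. Ann. 350 (2011), 227--242.

\bibitem{surgery} S. Barr\'e and M. Pichot, \emph{Surgery on discrete groups}, arXiv:1611.08544.

\bibitem{parity} S. Barr\'e and M. Pichot, \emph{Isomorphisms and parity of complexes of rank 7/4}, arXiv:1812.01051.

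\bibitem{bh} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{chepoi} V. Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000), 125--179.

\bibitem{curien} N. Curien, \emph{Planar stochastic hyperbolic infinite triangulations}, arXiv:1401.3297.

\bibitem{furman} A. Furman, \emph{Orbit equivalence rigidity}, Ann. of Math. 150 (1999), 1083--1108.

\bibitem{gaboriau} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002), 93--150.

\bibitem{js} T. Januszkiewicz and J. \'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. IH\'ES 104 (2006), 1--85.

\bibitem{lw} J. L\'ecureux and S. Witzel, \emph{The Normal Subgroup Theorem for lattices on two-dimensional Euclidean buildings}, arXiv:2605.06163.

\bibitem{spectral} M. Pichot, \emph{Sur la th\'eorie spectrale des relations d'\'equivalence mesur\'ees}, J. Inst. Math. Jussieu 6 (2007), 453--500. See also \emph{Sur les espaces mesur\'es singuliers II}, arXiv:math/0412255.

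\bibitem{survey} M. Pichot, \emph{The space of triangle buildings}, Adv. Stud. Pure Math. 55 (2009), 321--334.

\bibitem{popa1} S. Popa, \emph{Cocycle and orbit equivalence superrigidity for malleable actions of $w$-rigid groups}, Invent. Math. 170 (2007), 243--295.

\bibitem{popa} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008), 981--1000.

\bibitem{ronan} M. Ronan, \emph{A construction of buildings with no rank 3 residues of spherical type}, in Buildings and the geometry of diagrams, Lecture Notes in Math. 1181, Springer, 1986, 242--248.

\end{thebibliography}

\end{document}
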